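# Langlands duality for tori via Tate's splitting module

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Fu proved that the stack of Langlands parameters of a torus over a non-archimedean local field has the stack of isocrystals as its Picard dual, when 2 is invertible. He also proved that the associated Fourier–Mukai transform is an equivalence, the integral categorical local Langlands correspondence. We give a short proof of both results. One two-term complex, built from Tate's splitting module, presents the stack of isocrystals, and its Cartier dual is the complex that defines the stack of parameters. The duality then holds over $\mathbb Z$ and in both directions.

## 1. Introduction

### 1.1. The theorem

Let $F$ be a non-archimedean local field of residue characteristic $p$, and let $E/F$ be any finite Galois extension, with group $\Gamma$. Put $A=E^\times$, written additively. The relative Weil group is an extension $1\to A\to W\to\Gamma\to1$ whose class is the fundamental class $\alpha$. For an $F$-torus $T$ split by $E$, put $X=X_*(T)$. Then $T(E)=X\otimes A$ and $\hat T(R)=\operatorname{Hom}(X,R^\times)$.

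Sheaves and stacks are fpqc, over $\mathbb Z$. A locally profinite abelian group $M$ gives two sheaves:
$$\underline M(R)=\{\text{continuous maps }\operatorname{Spec}R\to M\},\qquad D(M)(R)=\{\text{characters }M\to R^\times\text{ with open kernel}\}.$$
For a map of abelian sheaves $d:G_1\to G_0$, let $[G_1\to G_0]$ be the Picard stack in which $h\in G_1$ is an arrow $g\to g+dh$. Put $\mathcal P^\vee=\underline{\operatorname{Hom}}(\mathcal P,B\mathbb G_m)$. A *Poincaré line bundle*, or *pairing*, is a biadditive functor to $B\mathbb G_m$. Isomorphisms of pairings respect the biadditive structure.

An *algebraic cocycle* is a pair $(\nu,z)$, where $\nu\in X^\Gamma$ and $z:W\to T(E)$ is a cocycle with $z(a)=\nu\otimes a$ for $a\in A$. These pairs form a group $Z^1_{\rm alg}$, topologized so that the subgroup $T(E)/T(F)$ of coboundaries is open. Let $\mathcal Z^1(W,\hat T)$ be the sheaf of continuous cocycles, with $\hat T(R)$ discrete. As in [Fu, §2], put
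$$\mathrm{Tor}_T=[\,\underline{T(E)}\to\underline{Z^1_{\rm alg}}\,],\qquad \mathrm{Loc}_T=[\,\hat T\to\mathcal Z^1(W,\hat T)\,],$$
with $dt(w)=wt-t$ in both cases.

Let $\mathrm{Loc}_T^{(n)}$ be the substack where the cocycle kills $U_n=1+\mathfrak m_E^n$, for $n\ge1$. As in [Fu, §7], the category of ind-coherent sheaves with zero singular support is
$$\operatorname{IndCoh}_0(\mathrm{Loc}_T)=\varinjlim_n\operatorname{QCoh}(\mathrm{Loc}_T^{(n)}).$$
Here $\operatorname{QCoh}$ denotes the unbounded stable $\infty$-category.

For $T=\mathbb G_m$ there are the standard splittings
$$\mathrm{Tor}_{\mathbb G_m}=\underline{\mathbb Z}\times B\underline{F^\times},\qquad \mathrm{Loc}_{\mathbb G_m}=D(F^\times)\times B\mathbb G_m. \tag{1}$$
The second uses the reciprocity isomorphism $W^{\rm ab}\cong F^\times$ given by transfer. The first sends $1$ to an algebraic cocycle of degree $1$, which is unique up to coboundary. The *degree* of $(\nu,z)$ is minus its slope, that is, $-\nu/[E:F]$. This sign is forced; see §4.4.

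**Theorem.** *There are pairings $\mathcal L_T:\mathrm{Tor}_T\times\mathrm{Loc}_T\to B\mathbb G_m$ over $\mathbb Z$, one for each torus $T$ split by $E$, with the following properties.*

1. *$\mathcal L_T$ induces equivalences $\mathrm{Tor}_T\simeq\mathrm{Loc}_T^\vee$ and $\mathrm{Loc}_T\simeq\mathrm{Tor}_T^\vee$ over $\mathbb Z$, hence over every base.*

2. *The family satisfies three conditions.*
   - *(a) For $g:S\to T$ there are isomorphisms $(g_*\times1)^*\mathcal L_T\cong(1\times g^*)^*\mathcal L_S$, compatible with composition.*
   - *(b) $\mathcal L_{\mathbb G_m}$ is isomorphic to the tautological pairing on (1).*
   - *(c) For $F\subset F'\subset E$, the Shapiro isomorphisms identify $\mathcal L_{\operatorname{Res}_{F'/F}\mathbb G_m}$ with the pairing of (b) for $\mathbb G_m$ over $F'$.*

3. *Conditions (a)–(c) determine the family up to an isomorphism compatible with (a). Enlarging $E$ does not change it, so it is defined for all tori over $F$.*

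4. *Base change to a commutative ring $\Lambda$ in which $p$ is invertible, and let $\pi_1,\pi_2$ be the projections of $\mathrm{Loc}_T\times\mathrm{Tor}_T$. Then*
$$\Phi=\pi_{2*}(\pi_1^*(-)\otimes\mathcal L_T):\operatorname{IndCoh}_0(\mathrm{Loc}_T)\longrightarrow\operatorname{QCoh}(\mathrm{Tor}_T)$$
*is a $t$-exact equivalence. The functor $\pi_1^*$ has a left adjoint $\pi_{1!}$, and the inverse of $\Phi$ is $\Psi=\pi_{1!}(\pi_2^*(-)\otimes\mathcal L_T^{-1})$.*

### 1.2. Earlier work, and what is new

Langlands [La] proved that $H_1(W,X)\cong T(F)$. Kottwitz [K1, K2] proved that the classes of $T$-isocrystals form the group $X_\Gamma$. Zhu [Zh, Conjecture 3.2.2] conjectured the duality of stacks that combines these facts. Zou [Z1] proved the categorical correspondence for $\ell$-adic sheaves on $\operatorname{Bun}_T$, using Langlands' theorem and the spectral action. In [Z2] he gives a direct equivalence when $H^1(F,T)=0$, building on [Z1].

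The theorem above is Fu's [Fu, Theorems 5.1 and 7.1, the latter also stated as Theorem 1.4], except that in part 1 he obtains only the first equivalence, and only when 2 is invertible. His is the only earlier proof I know. It uses:

- a computation of a Lyndon–Hochschild–Serre differential, to reprove Langlands' theorem;
- Kottwitz's theorem;
- splittings of both stacks;
- Breen's vanishing theorem for $\operatorname{Ext}^2$, which is where 2 is inverted;
- a comparison of two complexes by calculations with factor sets.

The proof below needs none of these. **The new step is to present $\mathrm{Tor}_T$ by the $\Gamma$-invariants of a complex of cohomologically trivial modules whose coinvariants are, by a universal property, dual to $\mathrm{Loc}_T$.** The duality is then the norm map from coinvariants to invariants. The theorems of Langlands and Kottwitz are consequences of the argument.

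The splitting module and Lemma 1 go back to Tate [T1] and Nakayama. Our complex is isomorphic to the truncated bar complex used by Fu, which also appears in [KS, Appendix A.3]. Formula (5) is Fu's. Matching compact generators, as in §5, is also the method of [Z1]. Fu's separate theorem on the loop group [Fu, Theorem 11.1] is not treated here.

### 1.3. Inputs

Apart from general facts about stacks and stable $\infty$-categories, we use three classical results. Fu's proof also uses all three, the second in the form of the Tate–Nakayama theorem.

**(I) Local class field theory** [Se, XIII; T2, §1]. Let $H\subset\Gamma$ be a subgroup, with preimage $W_H\subset W$. Then $H^1(H,A)=0$, and $H^2(H,A)$ is cyclic of order $|H|$, generated by $\alpha|_H$. The transfer $\operatorname{Ver}:W_H^{\rm ab}\to A^H$ is a topological isomorphism.

**(II) Cohomological triviality** [Se, IX, Theorems 8 and 9]. Suppose a $\Gamma$-module $M$ has $H^1(H,M)=H^2(H,M)=0$ for all subgroups $H$. Then $\hat H^*(\Gamma,X\otimes M)=0$ for every $\Gamma$-lattice $X$.

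**(III) Diagonalizable groups** [SGA3, VIII, §1; SGA7, VIII, 3.3.1]. Let $M$ be a finitely generated abelian group. Over any base, $\underline{\operatorname{Hom}}(D(M),\mathbb G_m)=\underline M$, and every commutative extension of $D(M)$ by $\mathbb G_m$ splits fppf-locally.

## 2. One complex for both stacks

Let $I_W\subset\mathbb Z[W]$ be the augmentation ideal. The *splitting module* is the $\Gamma$-module $C=(I_W)_A$ of coinvariants for left multiplication by $A$. Let $\delta(w)\in C$ be the class of $w-1$. Then $\delta$ is the universal cocycle: for every $\Gamma$-module $M$, composition with $\delta$ gives
$$\operatorname{Hom}_\Gamma(C,M)=\operatorname{Hom}_W(I_W,M)=\{\text{abstract cocycles }W\to M\}. \tag{2}$$

Take the $A$-homology of $0\to I_W\to\mathbb Z[W]\to\mathbb Z\to0$. Since $\mathbb Z[W]$ is free over $\mathbb Z[A]$, we get an exact sequence of $\Gamma$-modules
$$0\to A\xrightarrow{\ \delta\ }C\xrightarrow{\ \partial\ }\mathbb Z[\Gamma]\xrightarrow{\ \epsilon\ }\mathbb Z\to0,\qquad \partial\delta(w)=\bar w-1. \tag{3}$$
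We regard $A$ as a submodule of $C$, so that $\delta(aw)=a+\delta(w)$. Fix lifts $w_\gamma\in W$ of the elements $\gamma\in\Gamma$.

**Lemma 1.** *$\hat H^*(\Gamma,X\otimes C)=0$ for every $\Gamma$-lattice $X$.*

*Proof.* Let $I=\ker\epsilon$ and $H\subset\Gamma$. Then $H^2(H,I)=H^1(H,\mathbb Z)=0$. The group $H^1(H,I)=\hat H^0(H,\mathbb Z)$ is cyclic of order $|H|$, generated by $h\mapsto h-1$. This cocycle lifts to the cochain $h\mapsto\delta(w_h)$, whose coboundary is the factor set $w_gw_hw_{gh}^{-1}$. By (I), the map $H^1(H,I)\to H^2(H,A)$ is therefore bijective. The long exact sequence gives $H^1(H,C)=H^2(H,C)=0$. Apply (II). ∎

Tensor (3) with $X$, keeping the names of the maps. Our complex is
$$K=(X\otimes C)^\Gamma\ \xrightarrow{\ \partial\ }\ Y=(X\otimes\mathbb Z[\Gamma])^\Gamma .$$
By Lemma 1, and because $X\otimes\mathbb Z[\Gamma]$ is induced, the norm $N=\sum_{\gamma\in\Gamma}\gamma$ gives isomorphisms
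$$(X\otimes C)_\Gamma\cong K,\qquad X=(X\otimes\mathbb Z[\Gamma])_\Gamma\cong Y. \tag{4}$$
Thus $\partial:K\to Y$ has kernel $T(F)$ and cokernel $X_\Gamma$.

Give $Y$ the discrete topology, and give $K$ the topology in which $T(F)$ is an open subgroup. The norm $T(E)\to T(F)$ is continuous. It is also open, because its differential is the trace, which is surjective. Hence the groups
$$V_n=N(X\otimes U_n)$$
form a basis of compact open pro-$p$ subgroups of $K$. Each $K/V_n$ is finitely generated, being a quotient of $X\otimes(C/U_n)$.

**Proposition 2.** *Functorially in $T$,*
$$\mathrm{Loc}_T=[D(Y)\to D(K)]\qquad\text{and}\qquad[\underline K\to\underline Y]\xrightarrow{\ \sim\ }\mathrm{Tor}_T .$$

*Proof for $\mathrm{Loc}_T$.* By (4), $\hat T=D(Y)$. By (2) and (4), abstract cocycles $\phi:W\to\operatorname{Hom}(X,R^\times)$ correspond to characters $\chi:K\to R^\times$, through
$$\chi\bigl(N(x\otimes\delta w)\bigr)=\phi(w)(x).$$
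The cocycle kills $U_n$ exactly when $\chi$ kills $V_n$. Since $\partial\delta(w)=\bar w-1$, the coboundary of $t$ corresponds to $t\circ\partial$.

*Proof for $\mathrm{Tor}_T$.* Define an additive map $s:X\otimes\mathbb Z[\Gamma]\to X\otimes C$ by $s(x\otimes\gamma)=x\otimes\delta(w_\gamma)$. It satisfies $\partial s(y)=y-\epsilon(y)\otimes1$. For $k\in K$ and $y\in Y$ put
$$f(k)=k-s(\partial k),\qquad \nu_y=-\epsilon(y),\qquad z_y(w)=\nu_y\otimes\delta(w)-(w-1)s(y).$$
Both $f(k)$ and $z_y(w)$ are killed by $\partial$, so they lie in $T(E)$. The map $z_y$ is a cocycle, and $z_y(a)=\nu_y\otimes a$ for $a\in A$. Since $k$ is invariant, $z_{\partial k}(w)=(w-1)f(k)$. So $f$ and $y\mapsto(\nu_y,z_y)$ form a map of complexes from $K\to Y$ to $T(E)\to Z^1_{\rm alg}$. It is the identity on the kernels $T(F)$, and in particular it is continuous.

It is injective on cokernels. Indeed, suppose $\nu_y=0$ and $z_y=dt$. Then $k=t+s(y)$ is invariant, and $\partial k=y$.

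It is surjective on cokernels. Given $(\nu,z)$, the cocycle $w\mapsto\nu\otimes\delta(w)-z(w)$ with values in $X\otimes C$ vanishes on $A$, so it comes from $\Gamma$. By Lemma 1 there is $m\in X\otimes C$ with
$$\nu\otimes\delta(w)-z(w)=(w-1)m .$$
Applying $\partial$ shows that $y=\partial m-\nu\otimes1$ is invariant. We have $\nu_y=\nu$ and $\partial s(y)=\partial m$. Hence $t=s(y)-m$ lies in $T(E)$, and $z-z_y=dt$.

In both complexes the differential is an open map of locally profinite groups, so it has a continuous section over its image. The cohomology sheaves are therefore $\underline{T(F)}$ and the constant sheaf on the cokernel. So our map is a quasi-isomorphism of complexes of sheaves.

All the formulas commute with maps of lattices. ∎

## 3. The pairing, and proof of part 1

Use the presentations of Proposition 2. Define $\mathcal L_T$ to be the trivial line bundle on $\underline Y\times D(K)$, with the arrow $(k,t):(y,\chi)\to(y+\partial k,\ \chi\cdot(t\circ\partial))$ acting by
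$$\chi(k)\,t(y)\,t(\partial k). \tag{5}$$
This is the tautological pairing between a two-term complex and its Cartier dual. Its biadditive structure is the trivial one on $\underline Y\times D(K)$.

Write $G^D=\underline{\operatorname{Hom}}(G,\mathbb G_m)$. For $M=K$ or $Y$ we have $\underline M^D=D(M)$, because an invertible function on $\underline M_R$ is a locally constant map $M\to R^\times$. By (III), $D(Y)^D=\underline Y$ and $D(K)^D=\varprojlim\underline{K/V_n}=\underline K$.

An additive functor $[G_1\to G_0]\to B\mathbb G_m$ together with a trivialization on $G_0$ is the same as a character of $G_1$. Changing the trivialization by a character $\psi$ of $G_0$ multiplies that character by $\psi\circ d$. So the tautological functor
$$[G_0^D\to G_1^D]\longrightarrow[G_1\to G_0]^\vee$$
is fully faithful. It is an equivalence if, over every ring $R$, every commutative extension of $G_0$ by $\mathbb G_m$ splits locally. We check this for $G_0=\underline Y$ and $G_0=D(K)$.

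For $\underline Y$ it is clear, since $Y$ is free of finite rank.

For an extension of $D(K)_R$, the splittings over $D(K/V_n)$ form a $K/V_n$-torsor, by (III). After an fppf cover, choose a splitting for $n=1$. Its extensions to level $n$ form a $V_1/V_n$-torsor $J_n$, which is finite étale and surjective over $\operatorname{Spec}R$. Then $\varprojlim J_n$ is affine and faithfully flat over $R$, and the extension splits over it. This proves part 1. ∎

## 4. Proof of parts 2 and 3

### 4.1. Conditions (a)–(c)

Formula (5) is natural for maps of complexes, which gives (a).

For (b) and (c), let $F'=E^H$ and $T=\operatorname{Res}_{F'/F}\mathbb G_m$. Then $X=\mathbb Z[\Gamma/H]$; let $x_0$ be the trivial coset. The Shapiro maps restrict a cocycle to $W_H$ and take its $x_0$-coordinate. Consider the quasi-isomorphism
$$\iota:(F'^\times\xrightarrow{0}\mathbb Z)\longrightarrow(K\to Y)$$
given by $F'^\times=T(F)\subset K$ and $1\mapsto N(x_0\otimes1)$.

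The cocharacter attached to $\iota(1)$ is $-Nx_0$, whose $x_0$-coordinate is $-[E:F']$. So $\iota$ followed by the Shapiro map is the splitting (1) of $\mathrm{Tor}_{\mathbb G_m}$ over $F'$.

For $w\in W_H$ and $h\in H$, write $w_hw=a_hw_{h\bar w}$ with $a_h\in A$. Applying $\delta$ and summing over $h$ gives
$$\sum_{h\in H}h\,\delta(w)=\sum_{h\in H}a_h=\operatorname{Ver}(w).$$
An element of $K$ is determined by its $x_0$-coordinate, so $N(x_0\otimes\delta w)=\iota(\operatorname{Ver}w)$. Hence $D(\iota)$ sends $\phi$ to the character $\operatorname{Ver}(w)\mapsto\phi(w)(x_0)$, and it sends $t$ to $t(x_0)$. This is the Shapiro map followed by the splitting (1) of $\mathrm{Loc}_{\mathbb G_m}$ over $F'$.

Naturality of (5) for $\iota$ now gives (c). The case $H=\Gamma$ is (b).

### 4.2. Uniqueness

Let $\mathcal L'$ be another family satisfying (a) and the case $F'=E$ of (c). By part 1, $\mathcal L'\otimes\mathcal L^{-1}$ corresponds to additive endofunctors $\theta_X$ of $[\underline{K_X}\to\underline{Y_X}]$. They commute coherently with maps of lattices, and $\theta_{\mathbb Z[\Gamma]}\cong0$. We must trivialize all the $\theta_X$ compatibly.

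*Objects.* Let $e=N(1\otimes1)\in Y_{\mathbb Z[\Gamma]}$, and choose an isomorphism $\tau:\theta(e)\to0$. Each $y\in Y_X$ is the image of $e$ under a unique map of $\Gamma$-lattices $\mathbb Z[\Gamma]\to X$. So $\tau$ induces isomorphisms $\tau_y:\theta_X(y)\to0$, natural in $(X,y)$.

These are additive in $y$. To see this, let $b(y,y')\in T(F)$ be the difference between $\tau_{y+y'}$ and $\tau_y+\tau_{y'}$. It is natural in $(X,y,y')$. The isomorphism $\tau_0$ comes from the zero lattice, so it is the unit constraint of $\theta_X$, and $b(y,0)=b(0,y')=0$. Naturality for the two projections of $X\oplus X$ gives $b((y,0),(0,y'))=0$. Naturality for the sum map then gives $b(y,y')=0$.

*Arrows.* With these trivializations, $\theta_X$ is described by a homomorphism $\underline{K_X}\to\underline{T(F)}$. Since $\operatorname{Spec}\mathbb Z$ is connected, this is a continuous homomorphism
$$u_X:K_X\to T(F),\qquad u_X(k)=\tau_{\partial k}\circ\theta_X(k)\circ\tau_0^{-1}.$$
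It is natural in $X$.

For $X=\mathbb Z[\Gamma]$, the map $c\mapsto N(1\otimes c)$ identifies $C$ with $K_X$ and $A$ with $T(F)$. The lattice automorphism $1\mapsto\gamma^{-1}$ acts on both as $\gamma$. Thus $u=u_{\mathbb Z[\Gamma]}$ is a $\Gamma$-map $C\to A$. It vanishes on $A$, because $\theta_{\mathbb Z[\Gamma]}\cong0$. So $u\circ\delta$ is a cocycle $\Gamma\to A$, and by (I) it is a coboundary.

Changing $\tau$ by $a\in A$ changes $u\circ\delta$ by $da$. We may therefore assume $u=0$. By (4), each $K_X$ is generated by the elements $N(x\otimes c)$, and these are images of elements of $K_{\mathbb Z[\Gamma]}$. Hence every $u_X$ vanishes, and the $\tau_y$ give the required isomorphism $\mathcal L'\cong\mathcal L$.

### 4.3. Enlarging $E$

Let $E\subset E'$, and let $T$ be split by $E$. A continuous cocycle $W_{E'/F}\to\hat T(R)$ factors through $W$, so $\mathrm{Loc}_T$ does not change. The two versions of $\mathrm{Tor}_T$ are identified by inflation [K2, §§1.2, 2]. By its definition, inflation is functorial in $T$, is the identity on $T(F)$, and multiplies $\nu$ by $[E':E]$. For $T=\operatorname{Res}_{E/F}\mathbb G_m$ it therefore preserves degrees, and hence the splitting (1).

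So the family built from $E'$, restricted to tori split by $E$, satisfies the hypotheses of §4.2. It is thus isomorphic to the family built from $E$. A tower of fields exhausting a separable closure of $F$ now gives the family on all tori. This proves parts 2 and 3. ∎

### 4.4. A remark on the sign

Suppose a family $\mathcal L'$ satisfied (a)–(c) with the degree taken to be $+\nu/[E:F]$. Applying §4.2 to $\mathcal L'\otimes\mathcal L$ would give a $\Gamma$-map $u:C\to A$ with $u|_A=2$. The class $\alpha$ dies in $H^2(\Gamma,C)$, so $2\alpha=0$. This is false when $[E:F]>2$.

Fu does not specify the sign in his condition (b). His formulas suggest $+\nu$, but the cocycle identity shows that the two sides of [Fu, (5.5)] are negatives of each other. One can also keep $+\nu$ and invert the reciprocity map. The theorem then holds with $\mathcal L^{-1}$ in place of $\mathcal L$. The same sign is known for the Kottwitz–Shelstad pairing; see [KT].

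## 5. Proof of part 4

Work over $\Lambda$, drop the subscript $T$, and let $V$ run through the $V_n$. Write $\mathrm{Loc}_V=[D(Y)\to D(K/V)]$ for the corresponding $\mathrm{Loc}^{(n)}$.

Each $k\in K$ defines a function $[k]:\chi\mapsto\chi(k)$ on $D(K)$, of weight $\partial k$ for $D(Y)$. Since $V$ is pro-$p$, we can average the functions $[v]$ over $v\in V$. The result is an idempotent that equals $1$ exactly on $\mathrm{Loc}_V$. So the $\mathrm{Loc}_V$ are open and closed, and $\operatorname{IndCoh}_0(\mathrm{Loc})=\operatorname{QCoh}(\mathrm{Loc})$.

Informally, a sheaf on either stack is a $Y$-graded module with a compatible smooth action of $K$. We make this precise by matching generators.

**Lemma 3.** *Let $G=\underline V$ or $D(Y)$, let $\mathcal S$ be an algebraic stack over $\Lambda$, and let $q:\mathcal S\times BG\to\mathcal S$ be the projection. Then $q_*$ is $t$-exact, preserves colimits, and takes $G$-invariants on cohomology sheaves.*

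*Proof.* The standard section $\sigma$ of $q$ is affine and faithfully flat. The map $\mathcal O\to\sigma_*\mathcal O$ has a retraction: Haar measure for $\underline V$, and the constant term for $D(Y)$. By the projection formula, the identity functor is a retract of $\sigma_*\sigma^*$. So $q_*$ is a retract of $q_*\sigma_*\sigma^*=\sigma^*$, which is $t$-exact and preserves colimits. On hearts, the right adjoint of $q^*$ is the functor of invariants. ∎

Call a set of objects $P$ *projective generators* if the functors $R\!\operatorname{Hom}(P,-)$ are $t$-exact, preserve colimits, and are jointly conservative. Such objects are compact generators, and they detect the $t$-structure.

**Generators on $\mathrm{Tor}$.** Each $y\in Y$ gives a map $j=j_{y,V}:B\underline V\to\mathrm{Tor}$. Its fibre over $y'\in Y$ is the discrete set $\partial^{-1}(y'-y)/V$. By descent, $j^*$ has a left adjoint $j_!$, the direct sum over the fibres, and $j_!$ commutes with base change.

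For $\mathcal S=\operatorname{Spec}\Lambda$ or $\mathrm{Loc}$, consider the functors
$$q_*j_{y,V}^*:\operatorname{QCoh}(\mathcal S\times\mathrm{Tor})\to\operatorname{QCoh}(\mathcal S). \tag{6}$$
They preserve limits, being right adjoints. By Lemma 3 they are $t$-exact and preserve colimits. They are jointly conservative, because a representation of the group scheme $\underline{V_1}$ is the union of its $V$-invariants.

Taking $\mathcal S=\operatorname{Spec}\Lambda$ shows that the objects $P_{y,V}=(j_{y,V})_!\mathcal O$ are projective generators.

Taking $\mathcal S=\mathrm{Loc}$ shows that $\pi_1^*$ preserves limits, since its composite with each functor (6) is the identity. By the adjoint functor theorem [Lu, 5.5.2.9], $\pi_{1!}$ exists. It follows that $\Psi$ is left adjoint to $\Phi$.

**Generators on $\mathrm{Loc}$.** Let $\mathcal L_y$ be the restriction of $\mathcal L$ to $\mathrm{Loc}\times\{y\}$. By (5), it is the line bundle attached to the character $y$ of $D(Y)$. Let $Q_{y,V}$ be $\mathcal L_y^{-1}|_{\mathrm{Loc}_V}$, extended by zero. Then
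$$R\!\operatorname{Hom}(Q_{y,V},\mathcal F)=R\Gamma(\mathrm{Loc}_V,\mathcal F\otimes\mathcal L_y).$$
The map $\mathrm{Loc}_V\to BD(Y)$ is affine. By Lemma 3, these functors are $t$-exact and preserve colimits, and as $y$ varies they extract all the weight spaces of $\mathcal F$ on $D(K/V)$. So the $Q_{y,V}$ are projective generators.

**Maps between generators.** From the fibres of $j$ and the weight spaces of $\Lambda[K/V]$ we get
$$R\!\operatorname{Hom}(P_{y',V},P_{y,V})=\Lambda[\partial^{-1}(y'-y)/V]=R\!\operatorname{Hom}(Q_{y',V},Q_{y,V}), \tag{7}$$
concentrated in degree $0$. On each side, the basis element $k$ is the map induced by the arrow $k:y\to y'$. On the left this arrow acts as an isomorphism $j_{y,V}\cong j_{y',V}$. On the right it acts, by (5), as multiplication by $[k]:\mathcal L_y\to\mathcal L_{y'}$.

**The transform.** By base change for $j_!$,
$$R\!\operatorname{Hom}(P_{y,V},\Phi\mathcal F)=R\Gamma(\mathrm{Loc}\times B\underline V,\ q^*\mathcal F\otimes j^*\mathcal L).$$
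By (5), $j^*\mathcal L$ is $\mathcal L_y$ with $v\in V$ acting by $[v]$. This action is trivial on $\mathrm{Loc}_V$. On the complement its average is zero, so there are no invariants. Lemma 3 therefore gives
$$R\!\operatorname{Hom}(P_{y,V},\Phi\mathcal F)=R\Gamma(\mathrm{Loc}_V,\mathcal F\otimes\mathcal L_y)=R\!\operatorname{Hom}(Q_{y,V},\mathcal F). \tag{8}$$
This identity is natural in $\mathcal F$ and for the arrows $k:y\to y'$.

Thus $\Psi(P_{y,V})=Q_{y,V}$, and $\Psi$ matches the two bases in (7). For $V'\subset V$, averaging makes $P_{y,V}$ a retract of $P_{y,V'}$. Hence $\Psi$ is fully faithful on the set of all $P_{y,V}$ and their shifts.

A colimit-preserving functor between compactly generated stable $\infty$-categories that carries compact generators fully faithfully to compact generators is an equivalence [Lu, 5.3.5.11]. So $\Psi$ is an equivalence, and its right adjoint $\Phi$ is its inverse. By (8), $\Phi$ is $t$-exact. This proves part 4. ∎

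Formula (8) also gives the Whittaker normalization. The sheaf $\Phi(\mathcal O)$ is supported on the neutral component, where it is $\varinjlim_V\Lambda[T(F)/V]\cong C_c^\infty(T(F),\Lambda)$, with transition maps given by averaging.
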